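\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\oo}{\mathcal O}
\newcommand{\mt}{\mathcal}
\newcommand{\CU}{\overline U}
\newcommand{\CMg}{\overline{\mathcal M}_g}
\newcommand{\cMg}{\overline M_g}
\newcommand{\CJ}{\overline J_{d,g}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[The minimal model program for the universal moduli space]{The minimal model program for the universal moduli space of vector bundles on stable curves.}
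\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We run the minimal model program, with scaling of the theta divisor, for Pandharipande's compactification of the universal moduli space of vector bundles, in every rank and degree. Each step is a moduli space: it parametrizes torsion free sheaves together with a rank one torsion free determinant, subject to a stability condition depending on one parameter. We find the contracted divisors and their critical values. The program ends with a Fano fibration over Caporaso's compactified Jacobian, which extends the determinant morphism. The same moduli problem gives ample models of the universal moduli space over the steps of the Hassett--Keel program.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

Let $U_{r,d,g}$ be the moduli space of semistable vector bundles of rank $r\geq 2$ and degree $d$ on smooth curves of genus $g\geq 3$, in characteristic $0$. Two modular compactifications over $\cMg$ are classical. Pandharipande \cite{P96} allows torsion free sheaves on stable curves. Schmitt \cite{Sc}, after Gieseker and Nagaraj--Seshadri \cite{NS}, allows vector bundles on semistable curves. We write $\CU$ for the normalization of the first one. In rank one both constructions give Caporaso's space $\CJ$ \cite{Cap94}. In higher rank, Fringuelli \cite[\S1.3]{Fr} points out that taking the determinant of a bundle at the boundary does not in general give a point of $\CJ$.

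In this paper we determine the minimal model program of $\CU$ with scaling of the theta divisor, and we show that all of its steps are modular. On the last one the determinant is a morphism.

The problem comes from \cite{Fr}, where the Picard groups of these moduli spaces are computed as a preparation for a modular log minimal model program, parallel to the one of Hassett and Keel for $\cMg$. In rank one, the singularities and the canonical class of $\CJ$ are studied in \cite{CMKV}, and two further models are built in \cite{BFMV}. In higher rank, Grimes \cite{Gr14} constructs moduli spaces of slope semistable sheaves over several Hassett--Keel models. A new feature appears for $r\geq 2$: the canonical class is negative on the fibers of the determinant. So there is a non-trivial program already over $\cMg$, before any curve is replaced.\vspace{0.2cm}

In Section \ref{stack} we introduce the stack on which this program takes place. Fix a stack $\mt M$ of curves as in the Notations below, for instance $\CMg$. The \emph{stack $\mt D$ of sheaves with a determinant} is the normalized closure of the locus of smooth curves in the stack of quadruples
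$$
\Big(C,\;E,\;L,\;\varphi:\textstyle\bigwedge^rE\to L\Big).
$$
Here $E$ and $L$ are torsion free of degree $d$ and of ranks $r$ and $1$, and $\varphi$ is generically an isomorphism. Over stable curves the quadruples which occur are described in Proposition \ref{points}. The stack $\mt D$ carries the theta class $\theta$ of $E$ and the theta class $\xi$ of $L$ (see \S\ref{taut}).

In Section \ref{stability} we define the stability condition. A weighted filtration $F$ of $E$ induces a filtration $\det F$ of $L$, which can be non-trivial when $C$ is reducible. Each of them has a weight $\mu$, the one which detects slope semistability. The quadruple is \emph{$t$-semistable} if $\mu(F)+t\mu(\det F)\geq0$ for all $F$. Let $\mt D^t\subset\mt D$ be the $t$-semistable locus and let $f:\mt D\to\mt M$ be the projection.

\begin{theoremalpha}\label{A} Let $t>0$ be rational.
\begin{enumerate}[(i)]
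\item The locus $\mt D^t$ is open and of finite type.
\item The algebra $\bigoplus_m f_*\oo(m(\theta+t\xi))$ is finitely generated, and it does not change if $\mt D$ is replaced by $\mt D^t$. Its relative $\Proj$ is a good moduli space for $\mt D^t$ over $\mt M$.
\item There are rational numbers $0<t_1<\dots<t_n$ such that $\mt D^t$ is constant on each interval of $(0,\infty)\setminus\{t_i\}$. On the first interval $E$ is slope semistable. On the last one $L$ is slope semistable.
\end{enumerate}
In particular, for $\mt M=\CMg$ the stack $\mt D^t$ has a normal projective good moduli space $\CU(t)$.
\end{theoremalpha}

For $1\leq i\leq g/2$, let $\delta_{i,e}$ be the divisor whose general point is a bundle on a union of two curves of genus $i$ and $g-i$, of degree $d\frac{2i-1}{2g-2}+e$ on the first one. It is a divisor of $\CU$ when $|e|<r/2$. Our main result is the following.

\begin{theoremalpha}\label{B}\noindent
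\begin{enumerate}[(i)]
\item For rational $s>2r$, the ample model of $K_{\CU}+s\theta$ over $\cMg$ is $\CU(t)$, where $t=\frac{2}{s-2r}$. The map $\CU\dashrightarrow\CU(t)$ is a birational contraction, and an isomorphism over $M_g$. For $s<2r$ the class $K_{\CU}+s\theta$ is not pseudoeffective over $\cMg$.
\item The spaces $U_0,\dots,U_n$ attached to the intervals of Theorem \ref{A}(iii) are klt. There are a small morphism $U_0\to\CU$ and birational morphisms
$$U_{i-1}\longrightarrow\CU(t_i)\longleftarrow U_i,$$
with $-K_{U_{i-1}}$ and $K_{U_i}$ relatively ample.
\item The divisors contracted by $\CU\dashrightarrow U_n$ are the $\delta_{i,e}$ with $\frac12<|e|<\frac r2$. The divisor $\delta_{i,e}$ disappears when $s$ crosses
$$s(e)=\frac{2r(r-1)}{r-2|e|}.$$
\item The determinant extends to a morphism $U_n\to\CJ$ with connected fibers, and $-K_{U_n}$ is relatively ample. If $(2g-2)/\gcd(2g-2,d+1-g)$ is even, then $U_n$ is $\mathbb Q$-factorial of relative Picard number one, so it is a Mori fiber space over $\CJ$.
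\end{enumerate}
\end{theoremalpha}

We can also let the curves change. A \emph{Hassett--Keel stack for $\alpha$} is a modular log canonical model of $(\CMg,\alpha\delta)$ which parametrizes curves with singularities of type $A$ (see Definition \ref{HK}). By \cite{HH09}, \cite{HH13} and \cite{AFS}, there is one for every rational $\alpha\in(\frac23-\epsilon,1]$ other than the critical values $\frac9{11},\frac7{10},\frac23$. Let $\phi:\CU\to\cMg$ be the projection.

\begin{theoremalpha}\label{C} Let $\mt M$ be a Hassett--Keel stack for $\alpha$. Let $s>2r$ be rational and set $t=\frac2{s-2r}$. For $N\gg0$ the divisor
$$K_{\CU}+s\theta+N\phi^*\big(K_{\CMg}+\alpha\delta\big)$$
has a finitely generated section ring. Its ample model is the good moduli space of an open substack of the stack $\mt D^t$ over $\mt M$. This substack is all of $\mt D^t$ if $\mt M$ is Deligne--Mumford.
\end{theoremalpha}

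These results have three limitations. The bound on $N$ is not effective. We list the critical values of the divisorial contractions, but not those of the flips. When the parity condition in Theorem \ref{B}(iv) fails, we do not claim that the Fano fibration has relative Picard number one.\vspace{0.2cm}

Let us explain the proof. The main work is Theorem \ref{A}. As in Seshadri's construction \cite{Se67}, we evaluate sections at many points of the curve and apply geometric invariant theory to a product of Grassmannians. At each point we also record $\varphi$, in a $\mathbb P^1$-bundle. The polarization in this new direction is trivial on the moduli problem, so its size is at our disposal. We take it large compared with the numerical invariants of the curve, and small compared with the degree. The first condition prevents $\varphi$ from degenerating along a component. The second keeps the usual estimates valid. Theorems \ref{B} and \ref{C} then follow from a formula for the canonical class and a study of stability in codimension one.

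Several ideas have predecessors. Torsion free sheaves with a map from their top exterior power to a \emph{fixed} line bundle appear in the degenerations of $SL_r$-bundles of Nagaraj--Seshadri and Sun \cite{Sun}, and in Schmitt's singular principal bundles \cite{Sc05}, where a large parameter also forces a decoration to be non-degenerate. For trivial determinant, Belkale--Gibney \cite{BG} construct limits through the finite generation of conformal blocks, and a proper moduli space using twisted curves is announced in \cite{HLHIS}. Here the determinant moves and degenerates, and its own theta class enters the stability condition. This is what produces the walls, which behave like those in variation of GIT \cite{Th96}.\vspace{0.2cm}

The paper is divided as follows. Section \ref{stack} treats the points of $\mt D$ (\S\ref{def}), its divisor classes (\S\ref{taut}) and its singularities (\S\ref{sing}). Section \ref{stability} treats boundedness (\S\ref{bound}) and walls (\S\ref{walls}). Theorem \ref{A} is proved in Section \ref{git}, and Theorems \ref{B} and \ref{C} in Section \ref{mmp}.

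\subsection*{Notations.}
We work over an algebraically closed field $k$ of characteristic $0$, with $g\geq3$ and $r\geq2$. Curves are projective, connected, reduced and Gorenstein, of arithmetic genus $g$, with ample dualizing sheaf $\omega$. We denote by $\mt M$ a normal open substack of finite type of the stack of such curves, in which the smooth curves are dense.

A curve $C$ has at most $2g-2$ components $C_v$. We set $w_v:=\deg(\omega|_{C_v})/(2g-2)$, so that $\sum w_v=1$. For a torsion free sheaf $G$, we write $G_v$ for its pull-back, modulo torsion, to the normalization of $C_v$. We set $\rk G:=\sum_vw_v\rk G_v$. We say that $G$ has rank $r'$ and degree $d$ if all the $G_v$ have rank $r'$ and $\chi(G)=d+r'(1-g)$. The stack of such sheaves of rank $r$ over $\mt M$ is $\mt T$.

Divisor classes have rational coefficients, and section rings are taken in sufficiently divisible degrees. The ample model of a divisor is the $\Proj$ of its section ring. Good moduli spaces are meant in the sense of \cite{Al}.

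\section{The stack $\mt D$ of sheaves with a determinant.}\label{stack}

\subsection{Definition and local structure.}\label{def}

Consider families $(C,E,L,\varphi)$, where $C$ is in $\mt M$, the sheaves $E$ and $L$ are flat families of torsion free sheaves of degree $d$ and ranks $r$ and $1$, and $\varphi:\bigwedge^rE\to L$ is an isomorphism at the generic points of each fiber. They form an algebraic stack locally of finite type, because $\mathrm{Hom}(\bigwedge^rE,L)$ is represented by an affine scheme over the base. On a smooth curve $\varphi$ is an isomorphism for degree reasons.

\begin{defin} The stack $\mt D$ is the normalization of the closure of the locus of smooth curves in this stack.
\end{defin}

Let $X$ be a family of curves over a discrete valuation ring, with smooth generic fiber. It is a normal surface, and the flat families of torsion free sheaves on it are the reflexive sheaves. Hence a family $\mt E$ of rank $r$ has exactly one determinant, namely
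\begin{equation}\label{hull}
\det\mt E:=\big(\textstyle\bigwedge^r\mt E\big)^{\vee\vee}.
\end{equation}
Every point of $\mt D$ is the special fiber of such a family. It follows that $\varphi$ is an isomorphism wherever $E$ is locally free.

The sheaf $E$ is \emph{of type $a$} at a node if its stalk is $\oo^{r-a}\oplus\mathfrak m^{\oplus a}$.

\begin{prop}\label{points} At a point of $\mt D$, the cokernel of $\varphi$ has length $a-1$ at each node of type $a\geq1$. Conversely, let $C$ be stable. Every quadruple with this property, such that $\varphi$ is an isomorphism where $E$ is locally free, comes from $\mt D$.
\end{prop}

\begin{proof} Near the node, a smoothing is $xy=\pi^n$. A reflexive module on it is a direct sum of ideals $I_i=(x,\pi^i)$ with $0\leq i<n$ (see \cite{AV}). The special fiber of $I_i$ is $\mathfrak m$ if $i>0$. Let $i_1,\dots,i_a$ be the non-zero indices and write $\sum i_j=qn+i$, with $0\le i<n$. The determinant is $x^qI_i$. After division by $x^q$, the image of $\varphi$ in $I_i/\pi I_i$ is generated by $x^{a-q}$ and $y^q\pi^i$. Its colength is $a-1$, both for $i=0$ and for $i>0$.

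Conversely, $\bigwedge^rE$ modulo torsion is $(x^a,y^a)$. The fractional ideals containing it with colength $a-1$ are
\begin{itemize}
\item[-] $(x^u,y^v)$, with $u+v=a+1$ and $u,v\geq1$;
\item[-] $(x^u+cy^v)$, with $u+v=a$, $u,v\geq1$ and $c\neq0$.
\end{itemize}
Automorphisms of the stalk of $E$ act transitively on the values of $c$. So all these ideals arise from suitable $n$ and $i_j$. Local deformations of $(C,E)$ at the nodes extend to global ones, since the obstructions lie in the $H^2$ of coherent sheaves on a curve (see also \cite{Fa96}).
\end{proof}

Thus the determinants of $E$ at a node of type $a\geq2$ form a chain of $a-1$ rational curves.

\begin{lem}\label{codim} Assume that the curves of $\mt M$ have only singularities of type $A$. The vector bundles on smooth curves, and on curves whose only singularity is one node, form a smooth open substack of $\mt D$. Its complement has codimension at least two.
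\end{lem}

\begin{proof} This substack is smooth because curves and bundles deform without obstructions. For the codimension we count the contribution of each singular point.

An $A_l$ point imposes $l$ conditions on the curve. Let $\oo$ be its completed local ring and $\widetilde\oo$ the normalization. The intermediate rings form a chain $\oo_n$, with $\dim\oo_n/\oo=n$ and $0\leq n\leq\lceil l/2\rceil$. By \cite{Ba}, the stalk of $E$ is $\bigoplus_{i=1}^r\oo_{n_i}$. The module $\mathrm{Hom}(\oo_m,\oo_n)$ is $\oo_n$ if $m\leq n$, and has colength $m-n$ in $\oo_n$ otherwise. The sheaves with given stalks form a stack of dimension
$$-\chi(\mt End\,E)=r^2(g-1)-\sum_{\text{singular points}}\ \sum_{i,j}\min(n_i,n_j).$$
Given $E$, the sheaf $L$ is determined by a fractional ideal at each point where $E$ is not free. This ideal depends on at most $\dim\widetilde\oo^*/\oo^*=\lceil l/2\rceil$ parameters.

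So a point with $l\geq2$ contributes at least $\min(l,\,l+1-\lceil l/2\rceil)\geq2$ to the codimension. By Proposition \ref{points}, a node contributes $1$ if $a=0$, it contributes $2$ if $a=1$, and at least $a^2$ if $a\geq2$.
\end{proof}

\subsection{Tautological classes and the canonical class.}\label{taut}

Let $d(G)$ be the class of the determinant of cohomology. For a family $G$ of rank $r'$ set
$$
\theta(G):=-d(G)+\frac{\chi(G)}{r'(2g-2)}\big(d(G\otimes\omega)-d(G)\big).
$$
We put $\theta:=\theta(E)$ and $\xi:=\theta(L)$. Scalars act trivially on both.

Locally on $\mt M$, the sheaf $\omega$ is the sheaf of a divisor supported on sections through the smooth locus. Therefore, up to classes from $\mt M$, the difference $d(G\otimes\omega^{j+1})-d(G\otimes\omega^j)$ does not depend on $j$, and it depends only on $\det G$ over the smooth locus. With the same proviso we get $\theta(G\otimes\omega)=\theta(G)$. We also get
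\begin{equation}\label{eval}
\theta(G)=-d(G)+\frac{\chi(G)}{r'|D|}\sum_{x\in D}\det G_x,
\end{equation}
for any divisor $D$ of a power of $\omega$ which consists of $|D|$ disjoint sections through the smooth locus.

On the stack of vector bundles on stable curves, the canonical class is $13\lambda-2\delta+d(\mt End\,E)$. Let $p$ be the universal curve and $\psi=c_1(\omega)$. Grothendieck--Riemann--Roch gives
\begin{gather*}
d(\mt End\,E)=p_*(2r\,\mathrm{ch}_2-c_1^2)+r^2\lambda,\\
\theta=p_*\Big(-\mathrm{ch}_2+\tfrac{d}{r(2g-2)}c_1\psi\Big)-r\lambda,\qquad
\xi=p_*\Big(-\tfrac12c_1^2+\tfrac{d}{2g-2}c_1\psi\Big)-\lambda,
\end{gather*}
where the Chern classes are those of $E$. Hence
\begin{equation}\label{K}
K=-2r\theta+2\xi+(15-r^2)\lambda-2\delta.
\end{equation}
By Lemma \ref{codim}, this holds on all of $\mt D$ when $\mt M=\CMg$.

\begin{lem}\label{proj} The morphism $\mt D\to\mt T$ is representable and proper, and $\xi$ is relatively ample.
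\end{lem}

\begin{proof} It is representable because an automorphism of $L$ compatible with $\varphi$ is trivial. Let $T$ be a small affine chart of $\mt T$. Choose $r$ sections of some $E\otimes\omega^n$ which are generically a basis on each fiber. They give $\omega^{-rn}\to L$. Dualizing, we get an ideal $I=L^\vee\otimes\omega^{-rn}$ of fixed colength.

So $L$ is bounded and $\mt D_T$ is of finite type. It is proper over $T$ by \eqref{hull}, since the valuative criterion may be tested with the generic point in a dense open set. The ideal $I$ determines $(L,\varphi)$. Hence the map from $\mt D_T$ to the relative Hilbert scheme of points is finite.

The Pl\"ucker class is $-d(I\otimes\omega^m)$ modulo classes from $T$. By Serre duality it equals $-d(L\otimes\omega^j)$ for some $j$. This differs from $\xi$ by a class from $T$, because $L=\det E$ over the smooth locus.
\end{proof}

\subsection{Singularities.}\label{sing}

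\begin{prop}\label{canonical} For $\mt M=\CMg$, the stack $\mt D$ has canonical singularities.
\end{prop}

\begin{proof} Let $\mt G$ be the stack of admissible vector bundles on semistable curves \cite[\S1.1]{Fr}, with no condition on the multidegree. It is open in the stack of bundles on nodal curves, so it is smooth. The curves which are not stable form a locus of codimension two. Push-forward to the stable model defines a morphism $\mt G\to\mt T$. It is representable, because the sections of a twist of the bundle embed the semistable curve in a Grassmannian (see \emph{loc. cit.}).

Any family $\mt E$ over a discrete valuation ring with smooth generic fiber lifts to $\mt G$, after an extension of the ring. Indeed, on the minimal resolution of $xy=\pi^n$, the ideal $I_i$ with $i>0$ generates a line bundle of degree one on one exceptional curve and of degree zero on the others. Its push-forward is $I_i$. So we pull back $\mt E$, kill the torsion and contract the exceptional curves of degree zero.

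Let $T$ be an affine chart of $\mt T$. By \eqref{K} and Lemma \ref{proj}, a multiple of $K_{\mt D_T}$ is Cartier and generated by global sections. The spaces $\mt D_T$ and $\mt G_T$ agree in codimension one, so these sections are regular pluricanonical forms on the smooth space $\mt G_T$. A divisor over $\mt D_T$ has a center on $\mt G_T$ by the previous paragraph. Thus the forms are regular along it.
\end{proof}

\section{Stability.}\label{stability}

\subsection{Filtrations and boundedness.}\label{bound}

Let $G$ be torsion free of rank $r'\leq r$ and degree $d$. For a saturated subsheaf $F\subset G$ set
$$\sigma(F):=\frac{\chi(G)}{r'}\rk F-\chi(F).$$
The sheaf $G$ is slope semistable if $\sigma\geq0$.

A \emph{filtration} $F=(F^u)_{u\in\mathbb R}$ of $G$ is a finite decreasing filtration by saturated subsheaves, from $G$ to $0$, with rational jumps. It is the same as a weighted filtration of each generic fiber of $G$. Let $a_v(F)$ be the sum of the $r'$ weights on $C_v$, and let $\|F\|$ be the largest absolute value of a weight. Put
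$$\mu(F):=\int_{\mathbb R}\sigma(F^u)\,du.$$
For a filtration $F$ of $E$, let $\det F$ be the filtration of $L$ with weight $a_v(F)$ on $C_v$.

\begin{defin} Let $t\geq0$. A point of $\mt D$ is \emph{$t$-semistable} if
$$\mu_t(F):=\mu(F)+t\mu(\det F)\geq0$$
for every filtration $F$ of $E$. It is \emph{$t$-stable} if moreover equality holds only when all the weights of $F$ coincide.
\end{defin}

On an irreducible curve $\mu(\det F)=0$, so we get slope (semi)stability.

In this subsection the constants in $O(\cdot)$ depend only on $\mt M$ and $r$. In particular they do not depend on $d$ or $t$. Set $e_v(G):=\deg G_v-dw_v$. For a saturated $F\subset G$, let $\overline F_v\subset G_v$ be the subbundle with the same generic fiber.

\begin{lem}\label{est}\noindent
\begin{enumerate}[(i)]
\item We have $\sum_ve_v(G)=O(1)$ and
$$\sigma(F)=\sum_v\Big(\tfrac{\deg G_v}{r'}\rk\overline F_v-\deg\overline F_v\Big)-\frac1{r'}\sum_ve_v(G)\rk\overline F_v+O(1).$$
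\item At a point of $\mt D$ we have $0\leq\deg L_v-\deg E_v\leq O(1)$.
\item There is a constant $c=O(1)$ with the following property. Let $H$ be torsion free, of rank at most $r$ on each component, and generically generated by a space of sections. Then $h^1(H)\leq c$, and these sections generate $H$ at all but at most $\chi(H)+c$ smooth points.
\end{enumerate}
\end{lem}

\begin{proof} (i). The sheaf $F$ is contained in the push-forward of $\bigoplus\overline F_v$, and the quotient is killed by the conductor. So $\chi(F)=\sum\deg\overline F_v+O(1)$, which gives both formulas.

(ii). The map $\varphi$ induces non-zero maps $\det E_v\to L_v$. The total degrees differ by $O(1)$, by (i).

(iii). A generically generated bundle $H_v$ on a smooth curve has $h^0\leq\deg H_v+\rk H_v$. It is generated outside at most $\deg H_v$ points. Now use $\chi(H)=\sum\deg H_v+O(1)$.
\end{proof}

Integrating (i), we see that a filtration with a single weight $u_v$ on each $C_v$ satisfies
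\begin{equation}\label{scalar}
\mu(F)=-\sum_v u_ve_v(G)+O(\|F\|).
\end{equation}

\begin{lem}\label{bounded} Fix $b\geq0$. Consider the points of $\mt D$ such that, for some $t\geq0$, we have $\mu_t(F)\geq-b\|F\|$ for all $F$.
\begin{enumerate}[(i)]
\item There is a constant $c_b$, independent of $d$ and $t$, such that $|e_v(E)|\leq c_b$, such that $\sigma\geq-c_b$ on the saturated subsheaves of $E$, and such that $|\sigma|\leq c_b$ on those of $L$.
\item Given $m\geq0$, if $d$ is large enough then every saturated subsheaf $F$ of $E$ or $L$ with $\sigma(F)\leq m$ is globally generated and has $H^1(F)=0$. This applies to $E$ and $L$ themselves.
\end{enumerate}
\end{lem}

\begin{proof} (i). Take weight $\pm1$ on $C_v$ and $0$ elsewhere. By \eqref{scalar} and Lemma \ref{est}(ii),
$$(1+tr)|e_v(E)|\leq b+O(1+t).$$
So $e_v(E)$ and $e_v(L)$ are bounded.

Next take a subbundle of $E_v$ of rank $j$. Give it weight $1-j/r$, give weight $-j/r$ to the quotient, and give weight $0$ to the other components. Then $\det F$ is trivial, so $\mu(F)\geq-b$. By Lemma \ref{est}(i), the degree of the subbundle exceeds $\frac jr\deg E_v$ by a bounded amount. The same lemma now gives the bounds on $\sigma$.

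(ii). Each term of the first sum in Lemma \ref{est}(i) is bounded below. If $\sigma(F)\leq m$, each is also bounded above. Together with the bound on subbundles, this shows that all the Harder--Narasimhan slopes of $\overline F_v$ are at bounded distance from $dw_v/r'$. So for $d$ large, no subsheaf of $F$ of colength at most one has a non-zero map to $\omega$. We conclude by duality.
\end{proof}

\subsection{Walls and boundary divisors.}\label{walls}

\begin{prop}\label{finite} Theorem \ref{A}(iii) holds.
\end{prop}

\begin{proof} Up to a shift, a filtration is a chain $F_1\subset\dots\subset F_l$ with lengths $\alpha_j\geq0$. We have $\mu(F)=\sum\alpha_j\sigma(F_j)$ and $a_v=\sum\alpha_j\rk F_{j,v}$. The function $\mu(\det F)$ is linear in $\alpha$ on each cone where the order of the $a_v$ is fixed. These cones depend only on the ranks, so there are finitely many. It is therefore enough to test semistability on filtrations with integral $\alpha_j$ of bounded size.

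We may restrict to the points which are semistable for some $t$. By Lemma \ref{bounded}(i), on the test filtrations $\mu(\det F)$ takes finitely many values. Moreover $\mu(F)$ is bounded below and lies in $\frac1{r(2g-2)}\mathbb Z$. So the positive numbers $-\mu(F)/\mu(\det F)$ are finite in number on each bounded interval. Those with $\mu(\det F)>0$ are finite in number altogether.

Suppose that $L$ is unstable. It is destabilized by its sections supported on some subcurve. Give $E$ weight $1$ on this subcurve and $0$ elsewhere. Then $\mu(\det F)\leq-\frac1{2g-2}$, while $\mu(F)$ is bounded by \eqref{scalar}. So for $t$ beyond a uniform bound, $t$-semistability forces $L$ to be semistable. In that range $\mu(\det F)\geq0$ for all $F$, and there are finitely many walls.

The statement on the first interval follows by letting $t$ tend to $0$.
\end{proof}

\begin{lem}\label{vine} Let $C$ be the union of smooth curves $C_1$ and $C_2$ meeting at one node. Let $E$ be a vector bundle with semistable restrictions $E_1$, $E_2$, and set $e=e_1(E)$. Then $E$ is $t$-semistable if and only if
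$$|e|\leq\frac{r(1+t)}{2(1+rt)}.$$
\end{lem}

\begin{proof} We have $\chi(E_1)=w_1\chi(E)+\frac r2+e$ and $\chi(E_2)=w_2\chi(E)+\frac r2-e$. A saturated subsheaf of ranks $(r_1,r_2)$ has Euler characteristic at most $\frac{r_1}r\chi(E_1)+\frac{r_2}r\chi(E_2)-\max(r_1,r_2)$. So it satisfies
$$\sigma\geq\tfrac12|r_1-r_2|-\tfrac er(r_1-r_2).$$
Set $a=a_1(F)-a_2(F)$. By integration,
$$\mu(F)\geq\tfrac12|a|-\tfrac era,\qquad\mu(\det F)=\tfrac12|a|-ea.$$
The first inequality is an equality when $F$ has a single weight on each component. The lemma follows.
\end{proof}

\section{Construction of the moduli spaces.}\label{git}

\subsection{The parameter space.}\label{param}

Fix a rational $t>0$ and a smooth affine chart $S\to\mt M$. Tensoring $E$ by $\omega$ and $L$ by $\omega^r$ preserves the stability condition. It also preserves $\theta$ and $\xi$, up to classes from the base. So we may assume $d$ as large as we wish. We choose, in this order:
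\begin{enumerate}[(a)]
\item a rational number $\eta$, large in terms of $\mt M$, $r$ and $t$;
\item the degree $d$, large in terms of the previous data;
\item a divisor $D$ of a power of $\omega$, with $|D|$ large in terms of the previous data.
\end{enumerate}
Working \'etale locally on $S$, we may assume that $D$ consists of disjoint sections through the smooth locus. Each component $C_v$ of each fiber contains $w_v|D|$ of them.

Write $E^{(1)}=E$ and $E^{(2)}=L$. Let $V_i$ be a vector space of dimension $\chi_i:=\chi(E^{(i)})$. Set
$$p_1:=\chi_1/r,\qquad p_2:=\chi_2,\qquad\Gamma:=GL(V_1)\times GL(V_2).$$
We may assume $\eta<\min(p_1,tp_2)$. Consider the open substack of $\mt D_S$ where $E$ and $L$ are globally generated with vanishing $H^1$. It is $[R/\Gamma]$, where $R$ parametrizes in addition isomorphisms $V_i\cong H^0(E^{(i)})$. The scheme $R$ is normal, and of finite type over a product of two Quot schemes. By Lemma \ref{bounded}, the stack $[R/\Gamma]$ contains all the $t$-semistable points.

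Let $Q_1$ and $Q_2$ be the universal quotients of $V_1$ and $V_2$, of ranks $r$ and $1$, on the product of the two Grassmannians. Let $P$ be the bundle of rank one quotients of $\det Q_1\oplus Q_2$. Set $Z:=S\times P^D$. Evaluation at the points $x\in D$, together with the quotients $(\varphi_x,1):\det E_x\oplus L_x\to L_x$, gives an equivariant morphism
$$\iota:R\longrightarrow Z.$$
It is quasi-finite. Indeed, the maps from the components of $C$ to $P$ have bounded degree, so for $|D|$ large they are determined by their values on $D$. These maps determine the quadruple and its framing.

On $Z$ we use the linearized class
$$
A:=\frac1{|D|}\sum_{x\in D}\Big(p_1\det Q_1+tp_2Q_2+\eta\big(2\oo_P(1)-\det Q_1-Q_2\big)\Big)_x-\det V_1-t\det V_2.
$$
It is ample over $S$, since $0<\eta<\min(p_1,tp_2)$. The coefficient of $\eta$ is trivial on $R$. So \eqref{eval} gives $\iota^*A=\theta+t\xi$, after shrinking $S$.

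A one-parameter subgroup of $\Gamma$ gives filtrations $V_1^\bullet$ and $V_2^\bullet$. Let $z\in Z$. Let $a_x$ and $b_x$ be the sums of the weights of the image filtrations on $Q_{1,x}$ and $Q_{2,x}$, and let $|V_i^\bullet|$ be the sum of the weights on $V_i$. By the Hilbert--Mumford criterion, $z$ is semistable if and only if, for all filtrations,
\begin{equation}\label{HM}
\mu_z:=\frac1{|D|}\sum_{x\in D}\big(p_1a_x+tp_2b_x+\eta\beta_x\big)-|V_1^\bullet|-t|V_2^\bullet|\ \geq\ 0 .
\end{equation}
Here $\beta_x=b_x-a_x$ if the quotient of $\det Q_1\oplus Q_2$ at $x$ is the second projection, and $\beta_x=a_x-b_x$ if it is the first. Otherwise $\beta_x=|a_x-b_x|$. In all cases the summand in \eqref{HM} is increasing in $a_x$ and in $b_x$, with slopes at most $2p_1$ and $2tp_2$.

\subsection{Comparing the two stability conditions.}

\begin{prop}\label{compare} A point of $R$ is $t$-semistable if and only if its image $z\in Z$ is semistable.
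\end{prop}

\begin{proof} Assume that $z$ is semistable and let $F$ be a filtration of $E$. Take $V_1^u=H^0(F^u)$ and $V_2^u=H^0((\det F)^u)$. For $x\in C_v$ we have $a_x,b_x\leq a_v(F)$. Also $h^0\geq\chi$ for each step of the filtrations. By monotonicity, $0\leq\mu_z\leq\mu_t(F)$.

Conversely, assume that the point is $t$-semistable, and fix filtrations $V_i^\bullet$. Let $F_i^u\subset E^{(i)}$ be the saturation of the subsheaf generated by $V_i^u$. Let $c_0$ be the constant of Lemma \ref{bounded} for $b=0$, and set $m:=c_0+2tc_0r(2g-2)$. We claim that
\begin{equation}\label{lower}
\mu_z\geq\int\min(\sigma(F_1^u),m)\,du+t\mu(F_2)+\eta\sum_vw_v|a_v(F_1)-a_v(F_2)|.
\end{equation}

For a subspace $V'\subset V_i$ with associated saturated subsheaf $F'$, let $\epsilon(V')$ be the average over $x\in D$ of the codimension of the image of $V'$ in $F'_x$. By Lemma \ref{est}(iii), $\epsilon(V')\leq r(\chi_i+c)/|D|$. So we may assume $2p_i\epsilon(V')\leq1$.

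The average of $a_v(F_1)-a_x$ is $\int\epsilon(V_1^u)du$, and similarly for $b_x$. Replace $a_x$ and $b_x$ in \eqref{HM} by $a_v(F_1)$ and $a_v(F_2)$, and use the bounds on the slopes. We see that \eqref{lower} follows from
$$p_i\rk F'-\dim V'-2p_i\epsilon(V')\geq\min(\sigma(F'),m).$$
There are three cases.
\begin{itemize}
\item[-] If $\sigma(F')>m+c+1$, the inequality holds because $\dim V'\leq\chi(F')+c$.
\item[-] If $\sigma(F')\leq m+c+1$ and $V'=H^0(F')$, then by Lemma \ref{bounded}(ii) we have $\epsilon(V')=0$ and $\dim V'=\chi(F')$.
\item[-] If $\sigma(F')\leq m+c+1$ and $V'\neq H^0(F')$, the same lemma gives $\dim V'\leq\chi(F')-1$.
\end{itemize}
This proves \eqref{lower}. No truncation is needed for $F_2$, because $\sigma\leq c_0\leq m$ on $L$.

As a function of the weights $a_v(F_2)$, the quantity $\mu(F_2)$ is continuous and piecewise linear. Its partial derivatives are differences of two values of $\sigma$, so they are at most $2c_0$ in absolute value. Take $\eta\geq2tc_0(2g-2)$. Then the last two terms of \eqref{lower} add up to at least $t\mu(\det F_1)$.

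Now remove from $F_1$ the steps with $\sigma>m$. Let $\ell$ be their total length and let $F$ be the remaining filtration. Up to a common shift, each $a_v$ changes by at most $r\ell$. Therefore
$$\mu_z\geq\mu_t(F)+m\ell-2tc_0r(2g-2)\ell\geq0.\qedhere$$
\end{proof}

Let $R^{ss}=\iota^{-1}(Z^{ss})$. By the proposition, $\mt D^t_S=[R^{ss}/\Gamma]$.

\subsection{Properness.}

\begin{prop}\label{proper} The morphism $\iota:R^{ss}\to Z^{ss}$ is finite.
\end{prop}

\begin{proof} We check the valuative criterion, with the generic point in the dense locus of smooth curves. Let $X$ be the resulting family of curves over a discrete valuation ring with uniformizer $\pi$ and algebraically closed residue field. Let $C$ be the special fiber and $z\in Z^{ss}$ the limit point.

Extend the two bundles on the generic fiber by taking the reflexive hulls $\mt E$ and $\mt L$ of the sheaves generated by $V_1$ and $V_2$. Their special fibers $E=E^{(1)}$ and $L=E^{(2)}$ are torsion free, and generically generated by $V_1$ and $V_2$. Let $o_v$ be the order of $\varphi:\det\mt E\dashrightarrow\mt L$ along $C_v$.

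\emph{Step 1: an inequality.} By Lemma \ref{est}(iii), both sheaves are generated at all but at most $\chi_1+\chi_2+2c$ points of $D$. At the remaining points $z$ is given by evaluation. On $C_v$ the function $\beta_x$ is then
$$
\beta_v(a,b)=b-a\ \text{ if }o_v>0,\qquad a-b\ \text{ if }o_v<0,\qquad|a-b|\ \text{ if }o_v=0.
$$
Let $F_1$ and $F_2$ be arbitrary filtrations of $E$ and $L$, of norm at most $\nu$. For $|u|\leq\nu$ let $V_i^u$ be the preimage of $H^0(F_i^u)$ in $V_i$, and set $V_i^u=0$ for $u>\nu$. By Lemma \ref{est}(iii),
$$\dim V_i^u\geq\chi_i-h^0(E^{(i)}/F_i^u)\geq\chi(F_i^u)-c.$$
Since $|D|$ is large, the exceptional points of $D$ change \eqref{HM} by at most $\nu/2$. By monotonicity we obtain
\begin{equation}\label{upper}
0\leq\mu(F_1)+t\mu(F_2)+\eta\sum_vw_v\beta_v\big(a_v(F_1),a_v(F_2)\big)+\big(2c(1+t)+1\big)\nu.
\end{equation}

\emph{Step 2: all the $o_v$ vanish.} Suppose that $o:=\max o_v>0$, and let $Y$ be the union of the components where the maximum is attained. The map $\pi^o\varphi^{-1}:\mt L\to\det\mt E$ is regular, and generically an isomorphism along $Y$. Apply Lemma \ref{est}(ii) to $\det\mt E$. We get $\deg L_v\leq\deg E_v+O(1)$ on $Y$.

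Give $E$ weight $1$ on $Y$, give $L$ weight $-1/t$ on $Y$, and use weight $0$ elsewhere. By \eqref{scalar},
$$\mu(F_1)+t\mu(F_2)=\sum_{C_v\subset Y}(\deg L_v-\deg E_v)+O(1)\leq O(1).$$
The third term of \eqref{upper} is at most $-\eta/(2g-2)$. The last term does not depend on $\eta$ or $d$. This contradicts the choice of $\eta$.

If $\min o_v<0$, let $Y$ be the subcurve where the minimum is attained. Then $\deg E_v\leq\deg L_v$ on $Y$, and the opposite weights give the same contradiction.

\emph{Step 3: the limit lies in $R$.} By Step 2 we have $\mt L=\det\mt E$, so the family maps to $\mt D$. Apply \eqref{upper} with $F_2=\det F_1$. The special fiber satisfies the hypothesis of Lemma \ref{bounded}, with $b=r(2c(1+t)+1)$. This does not depend on $d$. So $E$ and $L$ are globally generated with vanishing $H^1$.

Suppose that $V_i\to H^0(E^{(i)})$ has a kernel. Give weight $1$ to the kernel and $0$ to everything else. Then $a_x=b_x=0$ away from the exceptional points, so $\mu_z<0$ for $|D|$ large. This is impossible. Hence these maps are injective, and bijective for dimension reasons. The family is a point of $R$ with image $z$.

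So $\iota$ is proper over $Z^{ss}$. We know that it is quasi-finite.
\end{proof}

\begin{lem}\label{stable} A $t$-stable point of $R$ has stable image in $Z$, for the action of $\Gamma$ modulo the subgroup $\{(\tau,\tau^r)\}\cong\mathbb G_m$.
\end{lem}

\begin{proof} Take a one-parameter subgroup with $\mu_z=0$. Its limit is semistable, so by Proposition \ref{proper} the limit exists in $R^{ss}$. We get an equivariant family in $\mt D$ over $\mathbb A^1$. By the Rees construction it comes from filtrations of $E$ and $L$ by saturated subsheaves. These are $F$ and $\det F$ for some $F$, since $\varphi$ remains generically an isomorphism.

As $\iota^*A=\theta+t\xi$, we have $\mu_t(F)=\mu_z=0$. So all the weights of $F$ coincide. Since $V_i$ is the space of sections of the limit, the subgroup lies in $\{(\tau,\tau^r)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}] Part (i) follows from Proposition \ref{compare}, and (iii) is Proposition \ref{finite}.

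Part (ii) is local on $\mt M$ for the smooth topology. By Proposition \ref{proper}, the good quotient of $R^{ss}$ exists and is finite over that of $Z^{ss}$. Hence it is projective over $S$, and $\theta+t\xi$ descends to an ample class on it. So the section ring of $\theta+t\xi$ on $\mt D^t_S$ is finitely generated, and its $\Proj$ is the good moduli space.

This ring is integral over $\bigoplus_mH^0(Z,mA)^\Gamma$, whose elements are regular on all of $R$. Since $R$ is normal, every section over $\mt D^t_S$ extends to $[R/\Gamma]$. By increasing the twist, we can make $[R/\Gamma]$ contain any given quasi-compact open substack of $\mt D_S$. So the sections extend to $\mt D_S$.

For $\mt M=\CMg$, the relative $\Proj$ is a normal Deligne--Mumford stack, projective over $\CMg$. Its coarse space is $\CU(t)$.
\end{proof}

\section{The minimal model program.}\label{mmp}

\subsection{The program over $\cMg$.}

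In this subsection $\mt M=\CMg$. Let $\mt V\subset\mt D$ be the open substack of slope stable vector bundles on curves with at most one node. We use the following results of \cite[\S2.6, \S3.1 and Theorem B]{Fr}.
\begin{enumerate}[(F1)]
\item The bundles on smooth curves which are not stable have codimension at least two.
\item The general point of the divisor over $\Delta_0$ is slope stable. The general point of $\delta_{i,e}$ has semistable restrictions to both components. It is slope stable for $|e|<r/2$, and strictly semistable for $|e|=r/2$.
\item The rational Picard group of the rigidification of $\mt V$ is generated by $\lambda$, $\theta$, $\xi$ and the boundary divisors.
\end{enumerate}
The assertion on the restrictions in (F2) holds for every $e$, since a general bundle on a smooth curve of positive genus is semistable.

\begin{lem}\label{big}\noindent
\begin{enumerate}[(i)]
\item The rigidification of $\mt V$ and the space $\CU$ are isomorphic in codimension one.
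\item For $t>0$, the generic point of every divisor of $\mt D^t$ lies in $\mt V$.
\end{enumerate}
\end{lem}

\begin{proof} (i). By Lemma \ref{proj}, the locus $\mt D^0$ where $E$ is slope semistable surjects onto $\CU$. So each divisor of $\CU$ is dominated by a divisor of $\mt D^0$. By Lemmas \ref{codim} and \ref{vine}, (F1) and (F2), such a divisor either meets $\mt V$ or is some $\delta_{i,e}$ with $|e|=r/2$.

In the second case the image in $\CU$ depends only on the curve and on the two restrictions. This gives at most $3g-4+r^2(g-2)+1+r$ parameters, so it is not a divisor.

It remains to see that no divisor of $\mt V$ has extra automorphisms. It would lie over $\Delta_1$, or over the hyperelliptic locus when $g=3$. In both cases the involution moves a general determinant.

(ii). The bound in Lemma \ref{vine} is smaller than $r/2$ for $t>0$. Now apply Lemma \ref{codim}, (F1) and (F2).
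\end{proof}

\begin{proof}[Proof of Theorem \ref{B}] (i). By Lemma \ref{big}(i), formula \eqref{K} gives the canonical class of $\CU$. So over $\cMg$ we have
$$K_{\CU}+s\theta=(s-2r)(\theta+t\xi).$$
Work over an affine open subset of $\cMg$ and consider sections of $m(\theta+t\xi)$. Lemma \ref{big}(ii) and Theorem \ref{A}(ii) give
$$H^0(\mt D)\subset H^0(\mt V)\subset H^0(\mt D^t)=H^0(\mt D).$$
Hence the ample model is $\CU(t)$.

Over $M_g$ the stability condition is the usual one, so the two spaces agree there. Each divisor of $\CU(t)$ is dominated by a divisor of $\mt D^t$. By Lemma \ref{big} this is a divisor of $\CU$. So the map is a birational contraction.

On a general fiber of the determinant, $\xi$ is trivial and $\theta$ is ample. This gives the assertion for $s<2r$.

(ii). On $U_i$ the class $\theta+t\xi$ descends for all $t$ in an interval. So $\theta$ and $\xi$ are $\mathbb Q$-Cartier. By (i), the canonical class of $U_i$ is given by \eqref{K}, and it is $\mathbb Q$-Cartier too.

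\'Etale locally, $U_i$ is obtained from an affine variety with canonical singularities (Proposition \ref{canonical}) by taking a quotient by $\Gamma$ and then by a finite group. By \cite{BGLM}, the quotient of an affine variety of klt type by a reductive group is of klt type. Since $K_{U_i}$ is $\mathbb Q$-Cartier, $U_i$ is klt.

The morphism $U_0\to\CU$ comes from Theorem \ref{A}(iii). It is small because its inverse is a contraction. Semistability is a closed condition on $t$. So $\mt D^{t_i}$ contains the semistable loci of the two adjacent intervals, which gives the other morphisms. Over $\CU(t_i)$ the class $\theta+t_i\xi$ is trivial. Therefore $K=(2+2rt_i)\xi$, while $(t-t_i)\xi$ is relatively ample. This gives the signs.

(iii). The general points of the divisors of $\CU$ other than the $\delta_{i,e}$ are stable bundles on irreducible curves. They are $t$-stable for all $t$.

By Lemma \ref{vine}, the general point of $\delta_{i,e}$ is $t$-semistable for all $t$ if $|e|\leq\frac12$. Otherwise it is $t$-semistable exactly for
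$$t\leq t(e):=\frac{r-2|e|}{r(2|e|-1)}.$$
It is $0$-stable, and $\mu_t$ is affine in $t$. So it is $t$-stable for all $t$ in the first case, and for $t<t(e)$ in the second. By Lemma \ref{stable}, in these ranges its image is a divisor of $\CU(t)$. For $t>t(e)$ it does not meet $\mt D^t$, so it is not a divisor of $\CU(t)$. Finally, $2r+2/t(e)=s(e)$.

(iv). The space $\CJ$ is the moduli space of slope semistable torsion free sheaves of rank one on stable curves \cite[\S10]{P96}. By Theorem \ref{A}(iii), the sheaf $L$ defines a morphism $U_n\to\CJ$. The target is normal and the general fiber is connected, so all the fibers are connected. The class $\xi$ comes from $\CJ$. Hence $-K_{U_n}=2r(\theta+t\xi)$ over $\CJ$, and this is relatively ample for $t>t_n$.

The values $e=\pm\frac12$ occur for some $i$ exactly when $2g-2$ divides $(2i-1)(d+1-g)$. The parity assumption excludes this. So $U_n$ has exactly one divisor over each $\Delta_i$, and a multiple of it is a pull-back from $\cMg$. By (F3), the rational class group of $U_n$ is spanned by $\theta$ and by pull-backs of $\mathbb Q$-Cartier classes on $\CJ$. This concludes the proof.
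\end{proof}

\subsection{The Hassett--Keel models.}

Set $A_\alpha:=13\lambda-(2-\alpha)\delta$. On $\CMg$ this is $K_{\CMg}+\alpha\delta$.

\begin{defin}\label{HK} Let $\alpha\leq1$ be rational. A stack $\mt M$ as in the Notations is a \emph{Hassett--Keel stack for $\alpha$} if the following hold.
\begin{enumerate}[(i)]
\item Its curves have only singularities of type $A$.
\item It has a projective good moduli space $\mt M\to M$, which is an isomorphism over a dense open subset of $M$.
\item For all rational $\alpha'$ near $\alpha$, the class $A_{\alpha'}$ descends to an ample class on $M$, and $\cMg\dashrightarrow M$ is the ample model of $A_{\alpha'}$.
\end{enumerate}
\end{defin}

\begin{proof}[Proof of Theorem \ref{C}] Let $\mt R$ be the graded algebra of Theorem \ref{A}(ii) on $\mt M$, and let $\mt P$ be its relative $\Proj$. The push-forward of $\mt R$ to $M$ is finitely generated, by \cite[Theorem 4.16]{Al} applied to $\Spec\mt R$. Let $U'$ be the $\Proj$ of this push-forward.

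Let $\mt P'\subset\mt P$ be the union of the loci where a homogeneous section of positive degree, defined over an affine open subset of $M$, does not vanish. Each of these loci is affine over an open substack of $\mt M$ which has an affine good moduli space. Hence $U'$ is a good moduli space for $\mt P'$, and for the preimage of $\mt P'$ in $\mt D^t$. If $\mt M$ is Deligne--Mumford, a power of the polarization descends to the coarse space of $\mt P$, so $\mt P'=\mt P$.

By Definition \ref{HK}(iii), both $\lambda$ and $\delta$ descend to $M$. Therefore
$$H:=(s-2r)(\theta+t\xi)+(15-r^2)\lambda-2\delta$$
is ample on $U'$ over $M$, and $H+NA_\alpha$ is ample for $N\gg0$. The map $h:\CU\dashrightarrow U'$ is birational. By Lemma \ref{codim}, the general point of a divisor of $\mt D^t$ lies over a stable curve. So Lemma \ref{big} shows that $h$ is a contraction. By \eqref{K} we can write
$$K_{\CU}+s\theta+N\phi^*A_\alpha=h^*(H+NA_\alpha)+\sum_jc_j(N)B_j,$$
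where the $B_j$ are the finitely many exceptional divisors of $h$. It is enough to show that $c_j(N)\geq0$ for $N\gg0$.

Suppose that the general curve of $B_j$ belongs to $\mt M$. Then $c_j(N)$ does not depend on $N$. It is non-negative, because the local sections of $\mt R$ are regular on the whole stack $\mt D$ over $\mt M$.

Otherwise $B_j$ dominates a divisor $B\subset\cMg$ which does not meet $\mt M$. Every divisor of $M$ is dominated by a divisor of $\mt M$, whose general curve is stable. So $q:\cMg\dashrightarrow M$ is a birational contraction, and $B$ is exceptional for it.

Let $\gamma(\alpha')$ be the coefficient of $B$ in $A_{\alpha'}-q^*q_*A_{\alpha'}$. It is an affine function of $\alpha'$. It is non-negative near $\alpha$, by Definition \ref{HK}(iii). It is negative at $\alpha'=1$ by the negativity lemma, since $A_1=13\lambda-\delta$ is ample on $\cMg$ \cite{CH}. Hence $\gamma(\alpha)>0$. Now $c_j(N)$ is a constant plus a positive multiple of $N\gamma(\alpha)$, so it is positive for $N\gg0$.
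\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} J.~Alper. Good moduli spaces for Artin stacks. {\em Ann. Inst. Fourier (Grenoble)}, 63(6):2349--2402, 2013.

\bibitem{AFS} J.~Alper, M.~Fedorchuk, and D.~I. Smyth. Second flip in the Hassett--Keel program: a local description (with F.~van der Wyck), {\em Compos. Math.}, 153, 2017; existence of good moduli spaces, {\em Compos. Math.}, 153, 2017; projectivity, {\em Int. Math. Res. Not. IMRN}, 2017.

\bibitem{AV} M.~Artin and J.-L. Verdier. Reflexive modules over rational double points. {\em Math. Ann.}, 270:79--82, 1985.

\bibitem{Ba} H.~Bass. On the ubiquity of Gorenstein rings. {\em Math. Z.}, 82:8--28, 1963.

\bibitem{BG} P.~Belkale and A.~Gibney. On finite generation of the section ring of the determinant of cohomology line bundle. {\em Trans. Amer. Math. Soc.}, 371, 2019.

\bibitem{BFMV} G.~Bini, F.~Felici, M.~Melo, and F.~Viviani. {\em Geometric invariant theory for polarized curves}, volume 2122 of {\em Lecture Notes in Mathematics}. Springer, Cham, 2014.

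\bibitem{BGLM} L.~Braun, D.~Greb, K.~Langlois, and J.~Moraga. Reductive quotients of klt singularities. {\em Invent. Math.}, 237, 2024.

\bibitem{Cap94} L.~Caporaso. A compactification of the universal Picard variety over the moduli space of stable curves. {\em J. Amer. Math. Soc.}, 7(3):589--660, 1994.

\bibitem{CMKV} S.~Casalaina-Martin, J.~L. Kass, and F.~Viviani. The singularities and birational geometry of the compactified universal Jacobian. {\em Algebr. Geom.}, 4, 2017.

\bibitem{CH} M.~Cornalba and J.~Harris. Divisor classes associated to families of stable varieties, with applications to the moduli space of curves. {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 21:455--475, 1988.

\bibitem{Fa96} G.~Faltings. Moduli-stacks for bundles on semistable curves. {\em Math. Ann.}, 304(3):489--515, 1996.

\bibitem{Fr} R.~Fringuelli. The Picard group of the universal moduli space of vector bundles on stable curves. arXiv:1601.04866.

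\bibitem{Gr14} M.~Grimes. Universal moduli spaces of vector bundles and the log-minimal model program on the moduli of curves. arXiv:1409.5734.

\bibitem{HLHIS} D.~Halpern-Leistner, A.~Fernandez Herrero, G.~Inchiostro, and S.~Stephens. Alternative moduli of twisted curves. arXiv:2610.30069.

\bibitem{HH09} B.~Hassett and D.~Hyeon. Log canonical models for the moduli space of curves: the first divisorial contraction. {\em Trans. Amer. Math. Soc.}, 361:4471--4489, 2009.

\bibitem{HH13} B.~Hassett and D.~Hyeon. Log minimal model program for the moduli space of stable curves: the first flip. {\em Ann. of Math. (2)}, 177:911--968, 2013.

\bibitem{NS} D.~S. Nagaraj and C.~S. Seshadri. Degenerations of the moduli spaces of vector bundles on curves. II. Generalized Gieseker moduli spaces. {\em Proc. Indian Acad. Sci. Math. Sci.}, 109(2):165--201, 1999.

\bibitem{P96} R.~Pandharipande. A compactification over $\overline M_g$ of the universal moduli space of slope-semistable vector bundles. {\em J. Amer. Math. Soc.}, 9(2):425--471, 1996.

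\bibitem{Sc} A.~Schmitt. The Hilbert compactification of the universal moduli space of semistable vector bundles over smooth curves. {\em J. Differential Geom.}, 66(2):169--209, 2004.

\bibitem{Sc05} A.~Schmitt. Singular principal $G$-bundles on nodal curves. {\em J. Eur. Math. Soc.}, 7:215--251, 2005.

\bibitem{Se67} C.~S. Seshadri. Space of unitary vector bundles on a compact Riemann surface. {\em Ann. of Math. (2)}, 85:303--336, 1967.

\bibitem{Sun} X.~Sun. Moduli spaces of $SL(r)$-bundles on singular irreducible curves. {\em Asian J. Math.}, 7, 2003.

\bibitem{Th96} M.~Thaddeus. Geometric invariant theory and flips. {\em J. Amer. Math. Soc.}, 9(3):691--723, 1996.

\end{thebibliography}
\end{document}
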